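\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cj}{\mathcal J}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\pu}{\mathrm{PU}(3)}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:}\ }{\hfill$\square$\par\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem*{thm*}{Theorem}

\title{Homotopy types of spaces of symplectic ellipsoids.}
\author{Claude}
\date{Autonomous unpublished manuscript}
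\begin{document}
\maketitle

\begin{abstract}
We compute the weak homotopy type of the space of symplectic embeddings of an ellipsoid into $\P^2$ whenever its long axis has less than $8/3$ times the area of a line. The computation rests on a description of embedding spaces by almost complex structures, valid for all ellipsoids in all closed symplectic $4$-manifolds with $b^+=1$. We also show that in general this description cannot be replaced by its algebraic analogue.
\end{abstract}

\section*{Introduction}
In \cite{op1}, Opshtein used polarizations to produce isotopies between symplectic ellipsoids of $\P^2$ whose axes have smaller area than a line. McDuff's inflation technique gives the same conclusion for all ellipsoids \cite{mc1,mc2}. Let us give the lines area $1$ (it is $\pi$ in \cite{op1}), and write $\emb(a,b)$ for the space of symplectic embeddings into $\P^2$ of the closed ellipsoid
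$$
\ce(a,b)=\Big\{(z,w)\in\C^2\ \Big|\ \frac{\pi|z|^2}{b}+\frac{\pi|w|^2}{a}\le 1\Big\},\qquad 0<a\le b.
$$
\begin{thm}[McDuff; Opshtein for $b<1$]\label{known}
The space $\emb(a,b)$ is connected or empty.
\end{thm}
McDuff and Schlenk determined when it is empty \cite{msch}. Beyond $\pi_0$, the homotopy type is known for one ball, and much is known for several balls \cite{pi,akp1,akp2}. For ellipsoids, essential loops and tori of embeddings into other ellipsoids were found in \cite{mu,cm}, but we know of no computation of the homotopy type of $\emb(a,b)$ with $a\neq b$. Our main result is such a computation. The sign $\simeq$ stands for weak homotopy equivalence.

\begin{thm}\label{main}
Assume that $\emb(a,b)\ne\emptyset$, and that either $b<8/3$, or $a<1/3$ and $b<3$. Let $r\in\{0,1,2,3\}$ be the number of true inequalities among
$$b\ge1,\qquad b\ge 2,\qquad a+b\ge3,$$
and put $k_d=\lceil d/a\rceil-3d+1$. Then
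$$
\emb(a,b)\simeq
\begin{cases}
\pu\times (S^1)^r&\text{if }a\ge1/3,\\
\pu\times (Y_1\vee\dots\vee Y_r)&\text{if }a<1/3,
\end{cases}
$$
where the empty wedge is a point and
$$
Y_1=S^{2k_1-1},\quad Y_2=S^{2k_2-1}\vee S^{2k_2},\quad Y_3=S^{2k_3-1}\vee S^{2k_3}\vee S^{2k_3}\vee S^{2k_3+1}.
$$
\end{thm}
Since the volume forces $ab<1$, the theorem covers every embeddable ellipsoid with $b/a\le 64/9$, hence the whole Fibonacci staircase of \cite{msch}. The ellipsoids of \cite{op1} are those with $r=0$. For instance $\emb(\frac14,2)\simeq\pu\times(S^3\vee S^5\vee S^6)$, while $\emb(0.35,\,2.66)\simeq\pu\times (S^1)^3$.

Theorem \ref{main} comes from a statement which holds up to the volume bound. Let $(M,\om)$ be a closed connected symplectic $4$-manifold, with Darboux coordinates $(z,w)$ centered at a point $p$. The \emph{jet map} sends an embedding of $\ce(a,b)$ to its differential at the origin, a symplectic frame of $M$. Call $\cf(a,b)$ its fiber. Let $\cj$ be the contractible space of $\om$-tame almost complex structures for which $z,w$ are holomorphic near $p$. By a \emph{$J$-curve} we always mean a closed irreducible one. If such a curve $C$ has reduced local equation $\sum f_{ij}z^iw^j=0$, its weighted order is
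$$
v_{a,b}(C)=\min\{ia+jb\ |\ f_{ij}\neq0\}.
$$
We say that $C$ \emph{obstructs} if $v_{a,b}(C)\ge\int_C\om$, and we denote by $\cj(a,b)\subset\cj$ the set of structures with no obstructing curve.

\begin{thm}\label{model}
If $b^+(M)=1$ and $ab<[\om]^2$, then $\cf(a,b)\simeq\cj(a,b)$, and restriction to a smaller ellipsoid corresponds to inclusion. The same holds for a disjoint union of ellipsoids $\ce(a_i,b_i)$ with $\sum a_ib_i<[\om]^2$, the weighted orders at the centers being added.
\end{thm}
\begin{cor*}
If $b^+(M)=1$, there is $\eps>0$ such that the jet map from the space of embeddings of $\coprod\ce(a_i,b_i)$ to the space of configurations of framed points of $M$ is a weak equivalence whenever $\sum b_i<\eps$.
\end{cor*}
For these manifolds, this answers Question 1 of Anjos, K\k{e}dra and Pinsonnault \cite{akp2}, who settled it for balls in $\P^2$. In $\P^2$, theorem \ref{model} also gives information on ellipsoids of any length.

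\begin{thm}\label{long}
Assume that $\emb(a,b)\neq\emptyset$.
\begin{enumerate}
\item[i)] The jet map is a weak equivalence if and only if $b<1$.
\item[ii)] If $a<1/3$ and $b\ge1$, there is a $(4k_1-7)$-connected map $\cj(a,b)\to S^{2k_1-1}$. In particular, for $a<1/5$ the first non-zero homotopy group of $\cf(a,b)$ is $\pi_{2k_1-1}=\Z$.
\end{enumerate}
\end{thm}

There is a natural guess for the answer in the whole range. Keep the standard complex structure of $\P^2$, and let the coordinates vary instead among the $(z,w-g(z))$, where $(z,w)$ are affine coordinates and $g=c_2z^2+\dots+c_Nz^N$ with $N+1\ge b/a$. Let $\ck(a,b)$ be the set of those $g$ for which no algebraic curve obstructs. This is a condition on a weighted Seshadri constant (compare \cite{ev}), and $\ck(a,b)$ is a quasi-projective variety with a natural map, up to homotopy, to $\cj(a,b)$.

\begin{thm}\label{alg}
The map $\ck(a,b)\to\cj(a,b)$ is a weak equivalence under the hypotheses of theorem \ref{main}, but not for all $(a,b)$ with $ab<1$. It fails at points arbitrarily close to $(\frac{65}{2261},\frac{65}2)$.
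\end{thm}
We do not obtain an explicit homotopy type outside the range of theorem \ref{main}, and we say nothing about manifolds with $b^+>1$.

Several ideas come from earlier work. The link between embeddings and positivity on blow-ups is due to McDuff and Polterovich \cite{mp}; see \cite{mc2,op2,enve,ev} for ellipsoids. The study of spaces of balls through strata of almost complex structures goes back to Lalonde and Pinsonnault \cite{lp}. The curves of section \ref{plane} are familiar from \cite{msch,dhkrs}, and the counterexample in theorem \ref{alg} is built on a curve of Gusein-Zade and Nekhoroshev \cite{gn}. In place of inflation we use a Nakai--Moishezon criterion for arbitrary tamed structures (proposition \ref{nm}). Zhang asked for such a criterion and proved it in several cases, including generic structures and almost K\"ahler structures on $\P^2$ blown up at most nine times \cite{zh}. We argue by duality with currents \cite{su}, as Lamari did for complex surfaces \cite{la}. The recent preprint \cite{oai}, which shows that tamed structures are almost K\"ahler, gives a related description of the compatible cone by positivity of intersections. We do not use it.

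The paper is organized as follows. Section \ref{acs} reduces theorem \ref{model} to a lemma on a single almost complex structure. We apply the theorem to $\P^2$ in section \ref{plane}, which proves theorem \ref{main}, and in section \ref{longsec}, which proves theorems \ref{long} and \ref{alg}. The postponed lemma is proved in section \ref{pole}, and the Nakai--Moishezon criterion in appendix \ref{app}.

\section{Ellipsoids and almost complex structures.}\label{acs}
\subsection{Description.}
We write the proof of theorem \ref{model} for one ellipsoid. For several, each local construction is simply performed at each center.

We identify a neighbourhood of $p$ with a ball of $\C^2$. Spaces of objects which are standard near $p$ carry the direct limit topology, so that a compact family is standard on a fixed ball. Families may always be assumed smooth. Hamiltonian isotopies show that the jet map is a fibration. By the Alexander trick and a cut-off of the Hamiltonians, its fiber is weakly equivalent to the space of embeddings which are the identity near $0$. From now on $\cf(a,b)$ denotes the latter space.

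Put $h=\pi|z|^2/b+\pi|w|^2/a$, $\ce_c=\{h\le c\}$, $\ce=\ce_1$ and
$$\delta_t(z,w)=(e^{-at}z,e^{-bt}w).$$
These dilations preserve $v_{a,b}$. We denote by $\om_0$ the standard form of $\C^2$.

\subsection{K\"ahler forms adapted to an ellipsoid.}
\begin{lemma}\label{shrink}
For $c>1$ there is a smooth family $(\sigma_t)_{t\ge0}$ of K\"ahler forms on $\ce_c$, equal to $\om_0$ for $t=0$ and near $\partial\ce_c$, such that $\delta_t^*\sigma_t=\om_0$ on $\ce$.
\end{lemma}
\begin{pf}
Let $\chi$ be non-increasing, equal to $1$ on $[0,1]$ and to $0$ near $[c,\infty)$. The map $f_t(x)=\delta_{t\chi(h(x))}(x)$ is a diffeomorphism, because it reparametrizes each orbit of $\delta$ increasingly. Put $\sigma_t=f_{t*}\om_0$. Only the K\"ahler property needs a proof.

Write $(z_1,z_2)=(z,w)$, $(a_1,a_2)=(a,b)$ and $\mu_j=\pi|z_j|^2$, so that $h=(a_1\mu_1+a_2\mu_2)/ab$. The map $f_t$ preserves the arguments of the $z_j$, and
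$$
\Big(\frac{\partial\log|z_j\circ f_t|^2}{\partial\mu_k}\Big)_{j,k}=\mathrm{diag}\Big(\frac1{\mu_1},\frac1{\mu_2}\Big)-\frac{2t\chi'(h)}{ab}\,(a_ja_k)_{j,k}
$$
is symmetric and positive definite. Hence $\sigma_t$ is K\"ahler off the axes. It is K\"ahler on the axes by continuity and non-degeneracy.
\end{pf}

\begin{lemma}\label{area}
Let $J\in\cj$ be tamed by a symplectic form $\Omega\in[\om]$. Suppose that there is a $J$-holomorphic embedding $\phi:\ce\to M$, equal to some $\delta_{t_0}$ near $0$, with $\phi^*\Omega=\om_0$. Then $J\in\cj(a,b)$.
\end{lemma}
\begin{pf}
A $J$-curve $C$ has some positive $\Omega$-area $\eta$ outside $\phi(\ce)$. Fix $c<1$ and modify $\Omega$ inside $\phi(\ce)$ by lemma \ref{shrink}, rescaled to the pair $\ce_c\subset\ce$. This does not change its class, so $\int_C\om-\eta$ is at least the $\om_0$-area of $\delta_t^{-1}\phi^{-1}(C)\cap\ce_c$. As $t\to\infty$, these curves converge as currents to the divisor of the part of lowest weight of the equation of $\phi^{-1}(C)$. Its components are of the form $\{z=0\}$, $\{w=0\}$ or $\{z^Q=\gamma w^P\}$ with $Qa=Pb$. Their areas in $\ce_c$ are $ca$, $cb$ and $cQa$. Hence $\int_C\om\ge\eta+c\,v_{a,b}(C)$ for all $c<1$.
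\end{pf}

\subsection{Proof of theorem \ref{model}.}
The main point is the following converse, whose proof is deferred to section \ref{pole}.
\begin{lemma}\label{hard}
Assume $b^+(M)=1$ and $ab<[\om]^2$. Let $J\in\cj(a,b)$ be standard near a closed ball $B$ centered at $p$. There is a smooth family $(\Omega_t)_{t\ge t_0}$ of symplectic forms in the class $[\om]$ which tame $J$, do not depend on $t$ outside $B$, and satisfy $\delta_t^*\Omega_t=\om_0$ on $\ce$.
\end{lemma}
The same forms tame all structures which are close to $J$ and standard on $B$. In particular $\cj(a,b)$ is open, by lemma \ref{area}.

Let $\cp$ be the space of pairs $(\phi,J)\in\cf(a,b)\times\cj$ such that $\phi$ is $J$-holomorphic. The projection $\cp\to\cf(a,b)$ is a fibration with contractible fibers. The other projection takes values in $\cj(a,b)$ by lemma \ref{area}. Both commute with restriction to smaller ellipsoids, so we only have to show that $\cp\to\cj(a,b)$ is a weak equivalence.

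Consider a family $(J_s)_{s\in D^k}$ in $\cj(a,b)$, with a lift $(\phi_s,J_s)\in\cp$ over $\partial D^k$. We must deform these data until the lift extends to $D^k$. After a first deformation in $\cp$, we may assume that $\phi_s$ is given for $s$ in a collar of $\partial D^k$, and that it extends symplectically and $J_s$-holomorphically to some $\ce_c$, $c>1$. We have three families of symplectic forms in the class $[\om]$ which tame $J_s$.
\begin{itemize}
\item For $s$ in the collar and $t\ge0$, let $\Omega^\partial_{s,t}$ be $\phi_{s*}\sigma_t$, extended by $\om$.
\item For $t\ge0$, let $\Omega^0_t$ be obtained by inserting a rescaled copy of $\sigma_t$ in a small ball where all the $J_s$ are standard.
\item For $t\ge T-1$, with $T$ large, lemma \ref{hard} and a partition of unity on $D^k$ give $\Omega^1_{s,t}$ with $\delta_t^*\Omega^1_{s,t}=\om_0$ on $\ce$.
\end{itemize}
Take $T$ so large that every $\phi_s$ is the identity on $\delta_{T-1}(\ce)$. Let $\beta(s)$ be a cut-off function supported in the collar and equal to $1$ on $\partial D^k$, and let $\gamma(t)$ be one with $\gamma(T)=1$ which vanishes near $[0,T-1]$. The forms
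$$
\Omega_{s,t}=\beta\,\Omega^\partial_{s,t}+(1-\beta)\big(\gamma\,\Omega^1_{s,t}+(1-\gamma)\,\Omega^0_t\big),\qquad t\in[0,T],
$$
are cohomologous, tame $J_s$, start at $\om$, and equal $\delta_{t*}\om_0$ near $p$. Moser's method gives isotopies $\Psi_{s,t}$ with $\Psi_{s,t}^*\Omega_{s,t}=\om$. Correcting the primitives by exact forms, we arrange that $\Psi_{s,t}=\delta_t$ near $p$.

The structures $J_{s,t}=\Psi_{s,t}^*J_s$ then belong to $\cj(a,b)$. Over $\partial D^k$ they are lifted to $\cp$ by the embeddings $\Psi_{s,t}^{-1}\circ\phi_s\circ\delta_t$. At time $T$ this lift equals $\Psi_{s,T}^{-1}\circ\delta_T$, and the latter formula defines a lift over all of $D^k$. \hfill$\square$

\subsection{Small ellipsoids: proof of the corollary.}
Let $J$ be any tame structure and $K$ the canonical class. Consider a $J$-curve of class $A$ with a point of multiplicity $m\ge1$. Let $A'$ be the projection of $A+K/2$ to $[\om]^\perp$, on which the intersection form is negative definite. The adjunction inequality $m(m-1)\le A^2+K\cdot A+2$ reads
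$$
m(m-1)+|A'\cdot A'|\le\frac{\big([\om]\cdot(A+K/2)\big)^2}{[\om]^2}+2-\frac{K^2}4 .
$$
So only finitely many real classes $A$ with $[\om]\cdot A\le1$ occur, and the areas of curves have a positive lower bound independent of $J$. The same inequality then gives $m\le c_0\,[\om]\cdot A$, with $c_0$ depending only on $(M,\om)$. A weighted order $v_{a_i,b_i}$ is at most $b_i$ times the multiplicity. Hence no curve obstructs when $c_0\sum b_i<1$. If the volume condition also holds, the fiber of the jet map is weakly contractible by theorem \ref{model}. \hfill$\square$

\section{Applications to ellipsoids in $\P^2$.}\label{plane}
\subsection{Preliminaries.}\label{prelim}
The group $\pu$ acts simply transitively on the unitary frames of $\P^2$, and the jet map is equivariant. Therefore, for $ab<1$,
\begin{equation}\label{split}
\emb(a,b)\simeq\pu\times\cf(a,b)\simeq\pu\times\cj(a,b).
\end{equation}
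To study the last factor, we replace the Fubini--Study form by an isotopic $\mathrm U(2)$-invariant K\"ahler form which is flat near $p$. Then $(z,w)$ are affine coordinates and the standard structure $J_0$ lies in $\cj$. A \emph{cycle} is a sum of $J$-curves. We freely use positivity of intersections, adjunction and Gromov compactness \cite{ms}. Near $p$, Gromov convergence is convergence of analytic cycles, so lower bounds on weighted orders pass to the limit.

We need two more known facts. First, a closed ellipsoid which embeds into $\P^2$ embeds into the open ball of capacity $1$ \cite{mc2,chmp}. The ECH capacities \cite{hu} then show that if $\emb(a,b)\ne\emptyset$,
\begin{equation}\label{ech}
\#\{(i,j)\in\Z_{\ge0}^2\ |\ ia+jb<d\}\ge\tfrac12(d+1)(d+2)\qquad\text{for all integers }d\ge1.
\end{equation}

Second, let $\Gamma$ be the germ $\{w=0\}$. We call \emph{contact} of a cycle, or of a branch, its intersection number with $\Gamma$ at $p$. Blow up successively the first nine infinitely near points of $\Gamma$, and write $(d;\mu_1,\mu_2,\dots)$ for the class $dL-\sum\mu_iE_i$, with exponents for repetitions. The classes
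\begin{equation}\label{classes}
(1;1^2),\qquad(2;1^5),\qquad(3;2,1^6),\qquad(3;1^9)
\end{equation}
have non-zero Gromov invariants: the first three are exceptional, and the last counts the cubic through nine points. They are thus represented by cycles for every $J\in\cj$ (see \cite{mc3}). The strict transform of a curve $C$ has class $(d;m_1,m_2,\dots)$, where $m_1\ge m_2\ge\dots$ and $m_1+\dots+m_j=v_{1,j}(C)$. Moreover $E_1+\dots+E_j$ is non-positive on the contracted curves. So a cycle of class $(d;\mu_1,\dots)$ projects to a cycle of degree $d$ with $v_{1,j}\ge\mu_1+\dots+\mu_j$. Note that the contact is at least $v_{1,j}$.

Finally we let the germ move. Let $\cg\cong\C^{N-1}$ be the space of polynomials $g=c_2z^2+\dots+c_Nz^N$. For $(J,g)\in\cj\times\cg$, contacts and weighted orders are measured in the coordinates $(z,w-g(z))$, and everything above still applies. Let $U\subset\cj\times\cg$ be the set of pairs with no obstructing curve. Its slice over $J_0$ is $\ck(a,b)$, and the next lemma defines the map of theorem \ref{alg}.

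\begin{lemma}\label{move}
The inclusion of $\cj(a,b)\times\{0\}$ in $U$ is a weak equivalence. The same holds if only obstructing lines are forbidden.
\end{lemma}
\begin{pf}
Put $H_g(z,w)=\big(z,w+\chi(|(z,w)|/\eps)g(z)\big)$, where $\chi$ is a cut-off function equal to $1$ near $0$. Since $g=O(z^2)$, this diffeomorphism tends to the identity in the $C^1$ sense as $\eps\to0$. On a given compact family, and for $\eps$ small, $t\mapsto(H_{tg}^*J,(1-t)g)$ is therefore a homotopy in $\cj\times\cg$. It preserves degrees and weighted orders, ends in $\cj\times\{0\}$, and is constant where $g=0$.
\end{pf}

\subsection{Osculating curves.}
Call \emph{test curve} of degree $d=1,2,3$ a line, a smooth conic, or a cubic with a node at $p$. Put $(e_1,e_2,e_3)=(2,5,7)$. We define open sets $\cj\times\cg=V_1\supset V_2\supset V_3\supset V_4$ inductively by the next lemma.

\begin{lemma}\label{osc}
A test curve of degree $d$ having a branch of contact at least $e_d$ exists if and only if $(J,g)\in V_d$. It is then unique, and the Taylor coefficients of this branch $w=\gamma_d(z)$ are continuous functions of $J$ and of the $c_i$ with $i<e_d$. We let $V_{d+1}\subset V_d$ be the set where the contact of the branch is exactly $e_d$.
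\end{lemma}
\begin{pf}
The classes (\ref{classes}) give a line of contact $\ge2$, a cycle of degree $2$ and contact $\ge5$, and a cycle of degree $3$ and contact $\ge8$ which is singular at $p$. On $V_2$ all lines have contact $\le2$, so the second cycle is irreducible, hence a smooth conic. On $V_3$, in addition, all cycles of degree $2$ have contact $\le5$, so the third cycle is irreducible. By adjunction $p$ is a node or an ordinary cusp of it. A cusp has contact $\le3$, so $p$ is a node, and one branch has contact $\ge7$.

Two distinct solutions would meet at $p$ with multiplicity at least $2$, $5$ or $10$, which exceeds $d^2$. This gives uniqueness, and hence independence of the $c_i$ with $i\ge e_d$. A Gromov limit of solutions at a point of $V_d$ is a cycle satisfying the conditions of the first paragraph, so it is the solution. There is therefore no bubbling, and continuity follows.

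Conversely, a line of contact $\ge3$ would meet a solution of degree $2$ or $3$ at least $3$ or $4$ times respectively. A conic of contact $\ge6$ would meet a solution of degree $3$ at least $7$ times. So there is no solution outside $V_d$.
\end{pf}
On $V_d$, replace $c_i$ by the coefficient of $z^i$ in $g-\gamma_j$, where $j\le\min(d,3)$ is the largest index with $e_j\le i$. This change of variables is triangular, and gives a homeomorphism over $\cj$
\begin{equation}\label{prod}
V_d\cong\cj\times(\C^*)^{d-1}\times\C^{N-d}.
\end{equation}

\subsection{Proof of theorem \ref{main}.}
Put $n_d=\lceil d/a\rceil$ and take $N\ge\max(7,n_3)$. We use the following classification, proved in the next paragraph.
\begin{lemma}\label{list}
Under the hypotheses of theorem \ref{main}, we have $k_d\ge1$ for $d\le r$. The obstructing curves of any $(J,g)$ are exactly its test curves of degree $d\le r$ and contact at least $n_d$.
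\end{lemma}
For $d\le r$, let $Z_d$ be the set of pairs with an obstructing curve of degree $d$. Let $U_d$ be the complement of $Z_1\cup\dots\cup Z_d$ in $U_0=\cj\times\cg$. It is open by Gromov compactness, and $U_r=U$. A test curve has contact $\ge n_d$ exactly when it has a branch of contact $\ge e_d+k_d$. Hence $Z_d\subset V_d\subset U_{d-1}$, and in (\ref{prod}) the set $Z_d$ is defined by the vanishing of $k_d$ coordinates of the last factor. By (\ref{split}) and lemma \ref{move}, it remains to identify $U_r$.

If $a\ge1/3$, then $k_d=1$ for all $d\le r$. So $U_r=V_{r+1}\simeq(S^1)^r$ by (\ref{prod}).

Assume now that $a<1/3$. Since $k_d=1+\lceil d(1/a-3)\rceil$, we have $2\le k_1\le k_2\le k_3$. The open sets $U_d$ and $V_d$ cover $U_{d-1}$, and
$$
(V_d,V_d\cap U_d)\simeq T^{d-1}\times(D^{2k_d},S^{2k_d-1}),\qquad T^{d-1}=(S^1)^{d-1}.
$$
Thus $(U_{d-1},U_d)$ is $(2k_d-1)$-connected, and has the homology of this product by excision. In particular all the $U_d$ are $2$-connected. Choose a torus $T^{d-1}\subset Z_d$ which carries the homotopy type of $Z_d$. Let $f_d:T^{d-1}\times S^{2k_d-1}\to U_d$ be the boundary of a small normal disc bundle along it.

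We claim that $f_d$ can be taken with values in $U_r$. For $d=r$ there is nothing to prove. For $d=1<r$, it follows from the $(2k_2-1)$-connectedness of $(U_1,U_r)$. For $d=2$ and $r=3$, choose the circle in the part of $Z_2$ where the conic has contact exactly $n_2$. It is enough to see that this part avoids the closure of $Z_3$. At a point of this closure there is a cycle of degree $3$ and contact at least $n_3\ge n_2+3$. As $n_2\ge7$, this cycle contains the conic. The residual line has contact at most $2$, a contradiction.

As $U_r$ is $2$-connected, $f_d$ is null-homotopic on $T^{d-1}\times\{*\}$. It therefore factors up to homotopy through
$$(T^{d-1}\times S^{2k_d-1})/(T^{d-1}\times\{*\})\simeq Y_d .$$
We show by induction that the resulting map $Y_1\vee\dots\vee Y_d\to U_d$ is an isomorphism in homology. If this holds for $d-1$, then $Y_1\vee\dots\vee Y_{d-1}$ splits the map $H_*(U_d)\to H_*(U_{d-1})$. Its kernel is then the isomorphic image of $H_{*+1}(U_{d-1},U_d)=H_*(T^{d-1})\otimes[D^{2k_d}]$ under the boundary map. This image is $f_{d*}\big(H_*(T^{d-1})\otimes[S^{2k_d-1}]\big)$, so the reduced homology of $Y_d$ maps isomorphically onto it. This completes the induction. Both spaces being simply connected, $Y_1\vee\dots\vee Y_r\to U$ is a weak equivalence. \hfill$\square$\medskip

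The whole argument applies to the slice $\{J_0\}\times\cg$, and the tori and maps $f_d$ chosen there also serve for $\cj\times\cg$. Hence $\ck(a,b)\to U$ is a weak equivalence. This is the first assertion of theorem \ref{alg}.

\subsection{The obstructing curves: proof of lemma \ref{list}.}
Since $ab<1$ we have $a<1$, so each of the three inequalities defining $r$ implies the previous ones. If $b\ge d$ with $d=1,2$, the set in (\ref{ech}) has $n_d$ elements. If $a+b\ge3$ and $d=3$, it has $n_3+1$ elements. This gives $k_d\ge1$ for $d\le r$. In particular $a+b\ge3$ forces $a<3/8$.

A curve of degree $d\le2$ is smooth, so it obstructs if and only if $b\ge d$ and its contact is at least $n_d$. For curves $C$ of degree $d\ge3$ we distinguish two cases.

\paragraph{First case: $a+b\ge3$.} As $b<3$, an obstructing cubic is singular at $p$. Its contact is at least $n_3\ge9$, so $p$ is a node. Conversely, all monomials in the equation of such a cubic have weight at least $3$.

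Let $C\ni p$ have degree $d\ge4$. Its strict transform is not a component of the cycles in the last two classes of (\ref{classes}), so
$$
2m_1+m_2+\dots+m_7\le3d,\qquad m_1+\dots+m_9\le3d .
$$
The second inequality says that $v_{1/3,3}(C)\le d$. The function $t\mapsto v_{1,t}(C)$ is concave, so $v_{1,64/9}(C)\le v_{1,7}(C)+m_7/9$, and
$$
v_{3/8,8/3}(C)\le\frac{9(m_1+\dots+m_7)+m_7}{24}\le\frac{2m_1+m_2+\dots+m_7}3\le d .
$$
Now $(a,b)$ is strictly smaller in both coordinates than $(3/8,8/3)$ or than $(1/3,3)$. Hence $C$ does not obstruct.

\paragraph{An inequality.} Let $(a,b)$ be arbitrary for a moment, and let $C$ be an obstructing curve of degree $d>a+b$. Let $\Pi$ be the Newton polygon of the ideal spanned by the monomials of weight at least $d$. It joins $(x_0,0)$ to $(0,y_0)$, where $x_0=\lceil d/a\rceil$ and $y_0=\lceil d/b\rceil$. Call $S$ the area below $\Pi$ and $l\ge1$ its lattice length. By \cite{ko}, a generic element of the ideal has Milnor number $2S-x_0-y_0+1$ and $l$ branches. Its $\delta$-invariant is thus $\frac12(2S-x_0-y_0+l)$. Semicontinuity of $\delta$ and adjunction give
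\begin{equation}\label{adj}
2S-x_0-y_0+l\le(d-1)(d-2).
\end{equation}
Let $(x_1,1)$ and $(1,y_1)$ be points of $\Pi$, and let $S'$ be the area below $\Pi$ in the quadrant $\{x,y\ge1\}$. Then $2S-x_0-y_0=2S'+x_1+y_1-2$. The same identity holds for the segment $ax+by=d$, which passes below $\Pi$ and above $(1,1)$. Comparing the right-hand sides, we get
\begin{equation}\label{low}
2S-x_0-y_0\ge\frac{d(d-a-b)}{ab}.
\end{equation}
In particular, \emph{if $ab<1$ the obstructing curves have bounded degree}.

\paragraph{Second case: $a+b<3$.} Suppose that $C$ obstructs and $d\ge3$. The right-hand side of (\ref{low}) exceeds $d(d-3)$. So $l=1$ and (\ref{adj}) is an equality. This means that $\Pi$ is a primitive segment and
$$(x_0-1)(y_0-1)=(d-1)(d-2).$$
The set in (\ref{ech}) consists of the $\frac12(x_0+1)(y_0+1)-1$ lattice points strictly below $\Pi$. Hence $s=x_0+y_0$ satisfies $s\ge3d+1$. Since $x_0,y_0\ge2$, we also have $s\le(d-1)(d-2)+3$. These two bounds force $d\ge6$. But then
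$$
a+b\ge\frac d{x_0}+\frac d{y_0}=\frac{ds}{s+d^2-3d+1}\ge\frac{d(3d+1)}{d^2+2}\ge3,
$$
a contradiction. \hfill$\square$

\section{Longer ellipsoids.}\label{longsec}
\subsection{Codimension of the obstructions.}
We stay in $\P^2$, with $ab<1$, and put
$$\nu(d)=\max\Big(n_d,\frac{d^2}{ab}\Big)+n_d-d(d+3).$$
\begin{lemma}\label{codim}
Let $O\subset\cj$ be an open set containing $\cj(a,b)$. Assume that $\nu(\deg C)>j$ for every obstructing curve $C$ of every $J\in O$. Then the pair $(O,\cj(a,b))$ is $j$-connected.
\end{lemma}
\begin{pf}
Choose $b'\ge b$ with $b'/a$ rational, and let $X$ be the iterated blow-up of $p$ associated with $(a,b')$; it is recalled in section \ref{pole}. A curve whose strict transform has class $A=(d;m_1,\dots)$ has order $v_{a,b'}=\sum w_im_i$, where the weights satisfy $0<w_i\le a$ and $\sum w_i^2=ab'$ (see \cite{mc2}). If the curve obstructs, then $\sum w_im_i\ge d$. Hence
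$$\sum m_i^2\ge\sum m_i\ge n_d,\qquad\sum m_i^2\ge\frac{d^2}{ab'}.$$
The degrees are bounded and $\sum m_i^2$ is an integer, so for $b'$ close to $b$ we even have $\sum m_i^2\ge d^2/(ab)$. By adjunction, a simple curve of class $A$ and of any genus has index at most
$$A^2+c_1(A)=d(d+3)-\sum m_i^2-\sum m_i\le-\nu(d)<-j .$$
All these curves leave a fixed small ball around $p$. A generic small perturbation, outside this ball, of a family with at most $j$ parameters therefore has no obstructing curve. As $O$ and $\cj(a,b)$ are open, the lemma follows.
\end{pf}

\subsection{Proof of theorem \ref{long}.}
i) If $b<1$, no curve obstructs by lemma \ref{list}. If $b\ge1$, then $k_1\ge1$ by (\ref{ech}). The coefficients of $z^2,\dots,z^{k_1+1}$ in the $J$-line $w=\gamma_1(z)$ define a map $\cj(a,b)\to\C^{k_1}\setminus\{0\}$. It is equivariant for the circle which rotates $w$, acting on the target by scalars. So the $k_1$-th power of the generator of $H^2(BS^1)$ vanishes in the equivariant cohomology of $\cj(a,b)$. This space is therefore not weakly contractible.

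ii) Let $O$ be the set of structures with no obstructing line. By lemma \ref{move} and (\ref{prod}), the above map induces a weak equivalence $O\to S^{2k_1-1}$. We have $k_1\ge2$, and $n_d\ge d(k_1+1)+1$ because $1/a>k_1+1$. Hence
$$
\nu(2)\ge4k_1-4,\qquad\nu(3)\ge6k_1-10,\qquad\nu(d)>d(k_1-2)+1\quad(d\ge4).
$$
Thus $\nu(d)>4k_1-7$ for all $d\ge2$, and lemma \ref{codim} applies. \hfill$\square$

\subsection{The counterexample of theorem \ref{alg}.}
We exhibit an algebraic curve whose expected codimension exceeds the dimension of $\cg$. The following polynomial $F$, of degree $65$, belongs to the series of \cite{gn}. Put
$$P(t)=1+2t-2t^2+4t^3-10t^4,\qquad t=w^{16}/z^7,\qquad y=w/z^{28},$$
$$
F(z,w)=z^{56}\big(y^2-2yP(t)+1+4t\big).
$$
Since $P^2=1+4t-56t^5+56t^6-80t^7+100t^8$, we have
$$
F=\big(w-z^{28}P(t)\big)^2+56z^{21}w^{80}-56z^{14}w^{96}+80z^7w^{112}-100w^{128}.
$$
Here $z^{28}P(t)$ is a polynomial in $(z,w)$. Near $0$ the equation $w=z^{28}P(t)$ defines a graph $w=\gamma(z)=z^{28}+\dots$. In the coordinates $(z,w-\gamma(z))$, the Newton polygon of $F$ is the primitive segment from $(2261,0)$ to $(0,2)$, because $21+80\cdot28=2261$. So $C=\{F=0\}$ has exactly one branch at $0$, and this branch is reduced.

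The polynomial $F$ is irreducible. Indeed, $y^2-2yP(t)+1+4t$ is irreducible, since its discriminant vanishes to order $5$ at $t=0$. The map $(z,w)\mapsto(y,t)$ is a Galois covering of $(\C^*)^2$, and $C$ contains no axis. The deck group therefore permutes the components of $C$ transitively. It acts linearly on $\C^2$, so all components pass through $0$, and there is only one.

Let $b=65/2$, and let $a$ be irrational and slightly larger than $65/2261$. The obstructing curves have bounded degree. So for $b_-<b$ close to $b$, a curve which obstructs for $(a,b)$ but not for $(a,b_-)$ has degree $d=ia+jb$ for some integers $i,j\ge0$. Then $i=0$ and $d$ is a multiple of $65$. For such $d$,
$$
\nu(d)\ge\frac{65^2}{ab}+\frac{65}a-65\cdot68,
$$
and the right-hand side is close to $4522+2261-4420=2363$. By lemma \ref{codim}, the pair $(\cj(a,b_-),\cj(a,b))$ is $2300$-connected.

On the other hand, the coefficients $c_i$ with $i\ge b/a$ do not affect the weighted orders, so we may take $N=1130$. The sets $\ck(a,b)\subset\ck(a,b_-)$ are Zariski open in $\C^{1129}$: in each of finitely many degrees $d$, the existence of a polynomial of weighted order $\ge d$ is a determinantal condition. Let $g$ be the truncation of $\gamma$. For this $g$ we have $v_{a,b}(C)=65$ and $v_{a,b_-}(C)<65$. No other curve $C'$ obstructs for $(a,b)$, since it would meet $C$ at $p$ with multiplicity at least
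$$v_{a,b}(C)\,v_{a,b}(C')/(ab)>\deg C\cdot\deg C'.$$
Thus $\ck(a,b_-)\setminus\ck(a,b)$ contains $g$. It is a non-empty subvariety, of some codimension $c\le1129$, and its fundamental class shows that $H^{2c}(\ck(a,b_-),\ck(a,b))\neq0$. As $2c<2300$, the map $\ck\to\cj$ cannot be a weak equivalence for both $(a,b)$ and $(a,b_-)$. \hfill$\square$

\section{Taming forms with a pole.}\label{pole}
We now prove lemma \ref{hard}. Normalize $dd^c=\frac i{2\pi}\partial\bar\partial$ and put
$$q=\pi(|z|^2+|w|^2),\qquad\ell=\log(|z|^{2b}+|w|^{2a}),$$
so that $dd^cq=\om_0$ and $\ell\circ\delta_t=\ell-2abt$. We first find a taming form whose potential has a pole stronger than $\ell$, and then fill in the pole with an ellipsoid. The global ingredient is the following criterion, proved in the appendix.

\begin{prop}\label{nm}
Let $X$ be a closed connected $4$-manifold with $b^+=1$, and let $J$ be tamed by a symplectic form $\kappa$. Let $\alpha\in H^2(X,\R)$ satisfy $\alpha^2>0$ and $\alpha\cdot[\kappa]>0$. Then only finitely many $J$-curves $C$ have $\alpha\cdot C\le0$. If there is none, $\alpha$ contains a symplectic form taming $J$.
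\end{prop}

\subsection{Creating the pole.}
\begin{lemma}\label{theta}
Under the hypotheses of lemma \ref{hard}, there is a closed form $\Theta$ on $M\setminus\{p\}$, in the class of $\om$, which tames $J$ and equals $dd^c\psi$ near $p$, where $\psi\le c'\ell+\mathrm{const}$ for some $c'>1$.
\end{lemma}
\begin{pf}
Consider a pair $(a',b')=\lambda(P,Q)$, with $P,Q$ coprime positive integers and $a'b'<[\om]^2$. Let $\varpi:X\to M$ be the minimal iterated blow-up over $p$ on which the ideal $(z^Q,w^P)$ becomes the ideal of a divisor $G$. The structure $J$ lifts to $X$. It is tamed by a symplectic form $\kappa$ which equals $\om$ outside $V=\varpi^{-1}(B)$ and is K\"ahler on $V$. The form $dd^c\log(|z|^{2Q}+|w|^{2P})$ extends to a smooth semi-positive form $\tau$ on $V$, of class $-G$. The class $\alpha=\varpi^*[\om]-\lambda G$ is thus non-negative on the contracted curves. Moreover, if $\tilde C$ is the strict transform of $C$,
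$$
\alpha^2=[\om]^2-a'b'>0,\qquad\alpha\cdot\tilde C=\int_C\om-v_{a',b'}(C).
$$
Both $\alpha$ and $[\kappa]$ pair positively with $\varpi^*[\om]$, so $\alpha\cdot[\kappa]>0$.

Apply this first to any such pair with $a'>a$ and $b'>b$. By proposition \ref{nm}, only finitely many $J$-curves obstruct for this pair, and none of them obstructs for $(a,b)$. We may therefore choose a new pair, closer to $(a,b)$ but still with $a'>a$ and $b'>b$, for which no curve obstructs. The corresponding class $\alpha$ is non-negative on all curves of $X$. By proposition \ref{nm} again, for each $\eps\in(0,1)$ the class $(1-\eps)\alpha+\eps[\kappa]$ contains a form $\Omega$ taming $J$.

It remains to make $\Omega$ K\"ahler near the exceptional set. On $V$ we have $\Omega=\sigma+d\theta$, where $\sigma=(1-\eps)\lambda\tau+\eps\kappa$ is K\"ahler and $\theta$ is smooth. The positive current $\varpi_*\kappa$ has a plurisubharmonic potential near $B$, which is bounded above. So $\sigma=dd^c\psi_0$ on $B\setminus\{p\}$, with
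$$\psi_0\le(1-\eps)\log(|z|^{2b'}+|w|^{2a'})+\mathrm{const}.$$
Fix $\eta\in(0,1)$. Let $\rho=\rho(\psi_0)$ be a non-decreasing function of $\psi_0$, equal to $0$ near $p$ and to $1$ near $\partial B$. Since $\psi_0\to-\infty$ at $p$, we may take $\rho'$ as small as we like. Extend by $\Omega$ the form
\begin{align*}
\Theta&=\sigma+d\big(\rho\,\theta-\eta(1-\rho)\,d^c\psi_0\big)\\
&=(1-\eta)(1-\rho)\,\sigma+\rho\,\Omega+\rho'\,\big(d\psi_0\wedge\theta+\eta\,d\psi_0\wedge d^c\psi_0\big).
\end{align*}
Fix a Hermitian metric on $X$. On a complex line where $d\psi_0$ has norm $x$, the last bracket is at least $\eta x^2/4\pi-x\sup|\theta|$, which is bounded below independently of $x$. Hence $\Theta$ tames $J$ when $\rho'$ is small enough. Near $p$ it has the potential $\psi=(1-\eta)\psi_0$. This satisfies the required bound with $c'=(1-\eta)(1-\eps)\min(a'/a,b'/b)$, which exceeds $1$ for small $\eps$ and $\eta$.
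\end{pf}

\subsection{Proof of lemma \ref{hard}.}
Fix $1<c_1<c<c'$. We first construct a smooth strictly plurisubharmonic function $\Phi$ on $\C^2$ such that
$$\Phi=q\ \text{ on }\ce,\qquad\Phi\le c\,\ell+\mathrm{const}\ \text{ outside }\ce .$$
For $x\ne0$ put $u(x)=\min_{t\in\R}\big(q(\delta_tx)+2abc_1t\big)$. The minimum is non-degenerate and is attained where $h(\delta_tx)=c_1$. So $u$ is smooth, and it agrees with $q$ to first order along $\partial\ce_{c_1}$. It is a partial minimum of a convex function of $(\log|z|,\log|w|,t)$, hence it is plurisubharmonic. Finally $u-c_1\ell$ is $\delta_t$-invariant, hence bounded.

For $\eta>0$, the function $u'=u+\eta\log\frac{1+h}{1+c_1}$ is strictly plurisubharmonic. It is smaller than $q$ just inside $\partial\ce_{c_1}$ and larger just outside. Let $\Phi$ be a regularized maximum of $q$ and $u'$ on a thin shell around $\partial\ce_{c_1}$, extended by $q$ inside and by $u'$ outside. It has the required growth if $\eta$ is small.

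Now let $\Theta$ and $\psi$ be given by lemma \ref{theta}. Let $B'\subset B$ be a closed ball around $p$ on which $\Theta=dd^c\psi$, and put
$$\Phi_t=\Phi\circ\delta_{-t}-2abct-A.$$
For $t$ large we have $\Phi_t\le c\ell+\mathrm{const}-A$ near $\partial B'$. So we can fix the constant $A$ such that $\Phi_t<\psi-1$ there for all large $t$. On $\delta_t(\ce)$ we have $\Phi_t\ge-2abct-A$ and $\psi\le-2abc't+\mathrm{const}$, so $\Phi_t>\psi+1$ there for $t$ large.

Define $\Omega_t$ to be $\Theta$ outside $B'$, and $dd^c$ of a regularized maximum of $\psi$ and $\Phi_t$ inside. It is smooth on $M$, depends smoothly on $t$ and tames $J$. On $\ce$ we have $\delta_t^*\Omega_t=dd^c\Phi=\om_0$. Its class is $[\om]$, since this is so on $M\setminus B$. \hfill$\square$

\appendix
\section{Proof of proposition \ref{nm}.}\label{app}
Fix a Hermitian metric on $(X,J)$, and identify oriented tangent planes with unit bivectors. A \emph{positive current} is a functional $T(\beta)=\int\beta(\xi)\,d\mu(\xi)$ on $2$-forms, where $\mu$ is a finite positive measure on the bundle of complex tangent lines. For $Y\subset X$ we write $\mu(Y)$ for the mass lying over $Y$.

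By Sullivan's duality \cite{su}, it suffices for the second assertion to show that $\alpha$ is positive on every non-zero closed positive current. Indeed, suppose that the affine space of closed forms of class $\alpha$ misses the open convex cone of forms which are positive on complex lines. The Hahn--Banach theorem then separates them by a non-zero closed positive current $T$ with $\alpha\cdot T\le0$.

Curves are supplied by \cite[Proposition 2.1]{ta}:
\begin{thm*}[Taubes]
Let $(X,\kappa)$ be a closed symplectic $4$-manifold with $b^+=1$, and $e$ an integral class with $e^2>0$ and $e\cdot[\kappa]>0$. For $n$ large and for every $\kappa$-tame $J$, the class $ne$ is represented by a finite sum of $J$-curves with positive multiplicities.
\end{thm*}
The other ingredient is a version of Siu's decomposition; see \cite{el} for related results on almost complex manifolds.
\begin{lemma}\label{siu}
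Let $T$ be a closed positive current and $D$ a $J$-curve. The part of $T$ lying over $D$ is $\lambda[D]$ for some $\lambda\ge0$. If $\lambda=0$, then $T\cdot D\ge0$ in homology.
\end{lemma}
Let us first deduce the proposition. The classes of taming forms make an open cone. So we can write $\alpha=e+[\kappa']$, where $\kappa'$ is a small closed taming form and $e$ is rational, with $e^2>0$ and $e\cdot[\kappa]>0$. By Taubes' theorem, $e$ is a positive combination of $J$-curves $D_1,\dots,D_n$. Then $\alpha$ is positive on all other curves, which is the first assertion.

Assume that $\alpha\cdot D_i>0$ for all $i$, and let $T\ne0$ be closed and positive. By the lemma, $T=\sum\lambda_i[D_i]+R$, where $R$ is closed, positive, and has no mass over the $D_i$. By the lemma again, $e\cdot R\ge0$. Hence
$$\alpha\cdot T=\sum\lambda_i\,\alpha\cdot D_i+e\cdot R+R(\kappa')>0 .$$
This proves proposition \ref{nm}. \hfill$\square$\medskip

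\begin{pf}[Proof of lemma \ref{siu}]
Below, $c$ and $C$ denote positive constants independent of $\eps$.\smallskip

\noindent{\it Step 1: points have no mass.} Near a point, choose a $1$-form $\theta$ vanishing at this point, with $d\theta$ positive on complex lines. Let $\chi$ cut off between the concentric balls $B_\eps$ and $B_{2\eps}$. The equality $T(d(\chi\theta))=0$ gives $\mu(B_\eps)\le C\mu(B_{2\eps}\setminus B_\eps)$, which tends to $0$.\smallskip

\noindent{\it Step 2: a Thom form bounded from below.} Choose vector fields $Y_1,\dots,Y_m$ which span every tangent space, and let $f_t$, $t\in\R^m$, be the time-one flow of $\sum t_iY_i$. For each $y$, the map $t\mapsto f_t(y)$ is a submersion near $t=0$. Let $\chi\ge0$ be a bump function on $\R^m$ of integral $1$, positive at $0$. The average
$$\tau_\eps=\int[f_t(D)]\ \eps^{-m}\chi(t/\eps)\,dt$$
is the push-forward of a smooth compactly supported form by a submersion $\Sigma\times\{|t|<C\eps\}\to X$, where $\Sigma$ is the normalization of $D$. It is therefore a smooth closed $2$-form. It is Poincar\'e dual to $D$ and supported within $C\eps$ of $D$.

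For a plane $\xi$ at $x$ we have $\tau_\eps(\xi)=\int\xi\wedge\zeta\,d\nu_x(\zeta)$, where $4$-vectors are identified with numbers. Here $\nu_x$ is a positive measure on the tangent planes at $x$ of the surfaces $f_t(D)$, and its mass is the density at $x$ of the averaged area measure. The image of $\eps^{-m}\chi(t/\eps)dt$ under $t\mapsto f_t(y)$ is supported within $C\eps$ of $y$. Its density is at most $C\eps^{-4}$ everywhere, and at least $c\eps^{-4}$ within $c\eps$ of $y$. The area of $D$ in a small ball centered on $D$ is comparable to the square of the radius \cite[Lemma 2.2]{ta}. So the mass of $\nu_x$ is always at most $C\eps^{-2}$, and it is at least $c\eps^{-2}$ when $x$ is within $c\eps$ of $D$.

The self-dual and anti-self-dual parts of a plane have norm $1/\sqrt2$, whence
$$\xi\wedge\zeta=\tfrac12|\xi-\zeta|^2-|\xi^+-\zeta^+|^2 .$$
All complex lines at $x$ have the same self-dual part, and each $\zeta$ above is within $C\eps$ of a complex line. For a complex line $\xi$ we obtain
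\begin{equation}\label{thom}
\tau_\eps(\xi)\ge\tfrac12\int|\xi-\zeta|^2d\nu_x(\zeta)-C\ge-C .
\end{equation}
If $\mu(D)=0$, then $T\cdot D=T(\tau_\eps)\ge-C\mu(\operatorname{supp}\tau_\eps)$, and the right-hand side tends to $0$. This proves the second assertion.\smallskip

\noindent{\it Step 3: the part of $T$ over $D$.} On a small neighbourhood $W$ of a smooth point of $D$, write $D=\{n=0\}$ for a submersion $n$ to $\R^2$. There, the planes $\zeta$ are within $C\eps$ of $\ker dn$. So (\ref{thom}) gives $\tau_\eps(\xi)\ge c\,\eps^{-2}|dn_{|\xi}|^2-C$ over $W_\eps=W\cap\{|n|\le c\eps\}$. Since $T(\tau_\eps)$ is constant and $\tau_\eps\ge-C$ on all complex lines, we get
\begin{equation}\label{energy}
\int_{W_\eps}|dn_{|\xi}|^2\,d\mu(\xi)\le C\eps^2 .
\end{equation}
In particular, $\mu$-almost every line over $D\cap W$ is tangent to $D$.

Let $\chi_\eps$ be a cut-off function of $n/\eps$, equal to $1$ near $D$ and vanishing for $|n|\ge c\eps$. Let $\theta$ be a $1$-form with compact support in $W$. By (\ref{energy}) and the Cauchy--Schwarz inequality,
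$$
|T(\chi_\eps\,d\theta)|=|T(d\chi_\eps\wedge\theta)|\le C\,\mu(W_\eps\setminus D)^{1/2}\longrightarrow0 .
$$
Hence the part of $T$ over $D\cap W$ is closed. It is given by a measure on $D\cap W$ times the tangent plane of $D$, so it is a locally constant multiple of $[D]$. The smooth locus of $D$ is connected, and its complement in $D$ is finite, hence has no mass by step 1. The first assertion follows.
\end{pf}

\end{document}
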